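\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ZA}{Z^c_{A^T}}
\newcommand{\ZB}{Z^c_{(A')^T}}
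\newcommand{\oX}{\overline{X}}

\begin{document}

\title{Derived Categories of BHK Mirror Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two invertible Calabi-Yau polynomials on one quotient of a weighted projective space give two Berglund-H\"ubsch-Krawitz mirror families over a common base. We prove, with no Gorenstein or smoothness hypothesis, that in odd dimension corresponding members are always derived equivalent. In even dimension this can fail, and the closure of the locus where it fails is an explicit union of resultant hypersurfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1993, Berglund and H\"ubsch \cite{BH} observed that one can produce a mirror to a Calabi-Yau hypersurface by transposing the matrix of exponents of its equation. Krawitz \cite{Kr} later supplied the matching duality for symmetry groups. Unlike the construction of Batyrev \cite{Bat}, the Berglund-H\"ubsch-Krawitz (BHK) construction is sensitive to the equation. Two hypersurfaces $Z_{A,G}$ and $Z_{A',G}$ in one linear system usually have mirrors in different toric varieties.

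Mirror symmetry suggests that the difference is superficial. The two mirrors were shown to be birational in \cite{Bor, Cla, Kel, Sho}. Favero and Kelly proved that they are derived equivalent when the toric variety containing $Z_{A,G}$ and $Z_{A',G}$ is Gorenstein Fano \cite[Theorem 1.3]{FK}. Under that hypothesis they also matched all members, singular or not, of a pencil through each mirror \cite[Corollary 5.15]{FK}. Doran, Favero, and Kelly \cite{DFK} removed the Gorenstein hypothesis and allowed more deformations, provided that both hypersurfaces are smooth; they compare singular ones only after partially resolving them. Kelly and Malter \cite{KM} extended the method to complete intersections. They obtain equivalences between smooth members and categorical resolutions of singular ones.

Each BHK mirror lies in a family with many parameters, and the base of this family does not depend on the matrix $A$. The natural goal of this line of work is therefore an answer to the following question.

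\begin{question}\label{q}
Is every member of one BHK mirror family derived equivalent to the corresponding member of the other?
\end{question}

We show that the answer depends on the parity of the dimension.

\subsection{Precise Results}

The ground field $\kappa$ is algebraically closed of characteristic $0$, and equivalences are exact and $\kappa$-linear.

Let $Z_{A,G}$ and $Z_{A',G}$ be Calabi-Yau orbifolds cut out by Kreuzer-Skarke polynomials $F_A$ and $F_{A'}$ in the same stack $\PP(q_0,\dots,q_n)/\overline G$, where $n\ge2$. Let $\nabla$ be the set of lattice points of the polytope dual to the Newton polytope of the anticanonical linear system. Each $v\in\nabla$ gives a monomial $y^{Av}$, and the monomials of $F_{A^T}$ come from points $e_0,\dots,e_n\in\nabla$. The \newterm{BHK mirror family} consists of the stacks
\[
\ZA:=\Big\{\sum_{v\in\nabla}c_v\,y^{Av}=0\Big\}\subseteq\left[\frac{\A^{n+1}\setminus\{0\}}{G^T_A\gm}\right],
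\]
where $c$ ranges over
\[
B:=\{c\in\kappa^\nabla \mid c_{e_0}\cdots c_{e_n}\neq0\}.
\]
It contains the BHK mirror and the pencils of \cite{FK}, for which the same coefficients are required to be nonzero.

\begin{theorem}[=Theorem~\ref{thm: odd}]\label{intro odd}
If the dimension $n-1$ is odd, then
\[
\dbcoh{\ZA}\cong\dbcoh{\ZB}\quad\text{for every } c\in B.
\]
\end{theorem}

In particular, Question~\ref{q} has a positive answer for all BHK threefolds. In even dimension there is an obstruction, which comes from certain \newterm{resonant pairs} of variables (Definition~\ref{def: resonant}). Each resonant pair for $(A,A')$ gives a hypersurface in $B$, defined by the resultant of two polynomials in one variable. Write $R_{A,A'}$ for the union of these hypersurfaces.

\begin{theorem}[=Theorem~\ref{thm: even}]\label{intro even}
Suppose the dimension is even. The stacks $\ZA$ and $\ZB$ are derived equivalent if $c$ lies in neither of $R_{A,A'}$ and $R_{A',A}$, and are not derived equivalent if $c$ lies in exactly one. The set of $c\in B$ for which they are not derived equivalent has Zariski closure $R_{A,A'}\cup R_{A',A}$.
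\end{theorem}

Resonant pairs exist for K3 surfaces in $\PP(1,2,3,4)$ and also for fourfolds, so Theorem~\ref{intro odd} is false without its hypothesis. They are, however, very constrained.

\begin{corollary}[=Corollary~\ref{cor: cases}]
In any dimension, $\ZA$ and $\ZB$ are derived equivalent for every $c\in B$ if the coarse space of $\PP(q_0,\dots,q_n)/\overline G$ is Gorenstein Fano. The pencils of \cite{FK} are memberwise derived equivalent without this hypothesis.
\end{corollary}

Two points are left open. Theorem~\ref{intro even} does not decide the members over $R_{A,A'}\cap R_{A',A}$, a set of codimension at least two. We also do not know whether resonant pairs exist in even dimensions greater than four.

Our framework is that of \cite{FK}: partially compactify the total space of the canonical bundle, then vary the GIT quotient. Aspinwall \cite{Asp} calls this an exoflop. The difficulty is to decide when the superpotential has critical points on the boundary. This is done by explicit ideal containments in \cite{FK}, and for smooth members by a connectedness argument in \cite{DFK}. Our substitute for connectedness is to follow critical points along the flow of the $R$-charge, which requires no smoothness.

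\subsection{Plan of the Paper}

Section~\ref{sec: background} describes the mirror families. Section~\ref{sec: categories} collects the results on factorization categories that we use, together with a numerical derived invariant.

In Section~\ref{sec: flow}, we show that two members are derived equivalent if both are smooth along certain torus orbits.

In Section~\ref{sec: main}, we determine when this condition can fail, prove the theorems above, and give examples.

\section{Background}\label{sec: background}

\subsection{Berglund-H\"ubsch-Krawitz Mirror Symmetry}

Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$, let $\one:=\sum e_i$, and put $\deg v:=\pr{\one}{v}$. Let $A$ be an invertible matrix with rows $m_0,\dots,m_n\in\Z_{\ge0}^{n+1}$. The polynomial $F_A:=\sum x^{m_i}$ is \newterm{Kreuzer-Skarke} if it has an isolated critical point at the origin and $\pr{m_i}{q}=1$ for all $i$, for some vector $q$ of positive rational weights. We always impose the Calabi-Yau condition $\deg q=1$, and we clear denominators when writing $\PP(q_0,\dots,q_n)$.

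By the classification in \cite{KS}, the rows can be ordered so that, for each $i$,
\[
m_i=a_ie_i\quad\text{or}\quad m_i=a_ie_i+e_{i^+},
\]
where $i^+\ne i$ and the partially defined map $i\mapsto i^+$ is injective. We call the indices \newterm{vertices}. In the second case we say that $A$ has an \newterm{arrow} $i\to i^+$, or that $m_i$ points to $i^+$. The predecessor of a vertex $j$, if there is one, is written $j^-$. The connected components of this diagram are the atomic summands of $F_A$: Fermat terms, chains, and loops.

Since $n\geq2$, any two weights have sum less than $1$. Hence $a_i\ge2$ and $q_i\le\frac12$ for all $i$.

\begin{lemma}\label{lem: positive}
Let $O$ be a set of vertices. The equations $a_i\mu_i+\mu_{i^-}=1$ for $i\in O$, where $\mu_{i^-}$ means $0$ unless $i^-$ exists and lies in $O$, have a unique solution. It satisfies $0<\mu_i\le\frac12$.
\end{lemma}

\begin{proof}
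The map $(\mu_i)\mapsto((1-\mu_{i^-})/a_i)$ is a contraction of $\R^O$ for the supremum norm, and it sends $[0,\frac12]^O$ into $(0,\frac12]^O$.
\end{proof}

Taking $O$ to be the set of all vertices gives
\begin{equation}\label{eq: r}
\one=\sum r_im_i\quad\text{with all } r_i>0.
\end{equation}
The $r_i$ are the weights of the transposed polynomial $F_{A^T}$.

Fix a second Kreuzer-Skarke polynomial $F_{A'}$ with the same weights $q$, with rows $m_i'$ and exponents $a_i'$. \emph{The symbols $i^+$ and $i^-$ always refer to $A$.} Fix also a group $G$ of diagonal matrices of determinant one which preserves $F_A$ and $F_{A'}$ and contains the group $J$ generated by $\exp(2\pi\sqrt{-1}\,q)$. With $\overline G:=G/J$, the two polynomials define $Z_{A,G}$ and $Z_{A',G}$ in $\PP(q_0,\dots,q_n)/\overline G$.

\subsection{Toric Description of the Mirror Families}

We use the lattice description of \cite{Bor, Sho}. Let $M\subseteq\Z^{n+1}$ be the lattice of exponents of $G$-invariant Laurent monomials and let $N\supseteq\Z^{n+1}$ be its dual. Then $q\in N$, while $\one$ and the rows of $A$ and $A'$ lie in $M$. Put
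\begin{align*}
\Delta&:=\{m\in M\cap\Z_{\ge0}^{n+1}\mid\pr mq=1\},\\
\nabla&:=\{v\in N\mid\deg v=1\text{ and }\pr mv\ge0\text{ for all }m\in\Delta\}.
\end{align*}
The set $\Delta$ indexes the anticanonical monomials on $\PP(q_0,\dots,q_n)/\overline G$. The set $\nabla$ is finite by \eqref{eq: r}, and it contains $q$ and all the $e_i$. It indexes the monomials of Batyrev's mirror family in the Gorenstein case, and of its generalization in \cite{CdK, ACG} otherwise.

For $v\in N$, write $y^{Av}:=\prod_iy_i^{\pr{m_i}{v}}$. Krawitz's dual group $G^T_A\subseteq\gm^{n+1}$ is the common kernel of these characters. The group $G_A^T\gm$, where $\gm$ acts with weights proportional to the $r_i$, is the common kernel of those with $\deg v=0$. Thus
\[
w:=\sum_{v\in\nabla}c_v\,y^{Av}
\]
defines a hypersurface $\ZA$ in $\mathcal P_A:=[(\A^{n+1}\setminus\{0\})/G^T_A\gm]$ for any $c\ne0$. We have $\sum_iy^{Ae_i}=F_{A^T}$ and $y^{Aq}=y_0\cdots y_n$. So the pencils of \cite{FK} are the members for which $c\in B$ is supported on $\{e_0,\dots,e_n,q\}$.

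\section{Factorization Categories}\label{sec: categories}

Fix $c\neq0$. Let $\nu\subseteq\Delta$ be the set consisting of $\one$ and the rows of $A$ and $A'$. Give $\A^\nu$ coordinates $y_m$, and abbreviate $y_i:=y_{m_i}$ and $u:=y_{\one}$. For $v\in N$ put $y^v:=\prod_{m\in\nu}y_m^{\pr mv}$, and let $S\subseteq\gm^\nu$ be the common kernel of these characters. The superpotential
\[
W:=\sum_{v\in\nabla}c_v\,y^v
\]
is an $S$-invariant polynomial. It has weight one for the \newterm{$R$-charge}, the action of $\gm$ which scales $u$.

A regular triangulation $\T$ of $\nu$, which need not use every point of $\nu$, determines a toric stack $X_\T:=[U_\T/S]$. Here $U_\T$ is the set of points whose vanishing coordinates form a (possibly empty) simplex of $\T$. The coarse space of $X_\T$ is projective over the affine toric variety of $\op{Cone}(\nu)$ \cite[Chapters 14 and 15]{CLS}.

For an open substack $V\subseteq X_\T$ preserved by the $R$-charge, let $\D(V)$ be the absolute derived category of coherent $S\times\gm$-equivariant factorizations of $W$. It is equivalent to the equivariant category of singularities of $\{W=0\}$ used in \cite{FK}. We write $\op{Hom}^*(E,F):=\bigoplus_i\op{Hom}(E,F[i])$. The following facts are standard; see \cite{Hir, Shi} and \cite[Proposition 1.14]{Or04}.

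\begin{proposition}\label{prop: standard}
Every object of $\D(V)$ is isomorphic to a locally free factorization of finite rank. For such an $E$, the space $\op{Hom}^*(E,F)$ is the hypercohomology on $V$ of the $\Z/2$-graded complex $\mathcal Hom(E,F)$. Restriction to an invariant open substack is essentially surjective, and it is an equivalence if the substack contains the critical locus of $W$.
\end{proposition}

The product of all the coordinates is $y^q$, which is $S$-invariant. So $S$ satisfies the quasi-Calabi-Yau condition of \cite{FK}, and the results of \cite{HW, BFK, HL} apply in the following form \cite[Theorem 4.5]{FK}.

\begin{theorem}[Herbst-Walcher]\label{thm: HW}
Up to equivalence, $\D(X_\T)$ is independent of the regular triangulation $\T$.
\end{theorem}

By \eqref{eq: r}, the point $\one$ is interior to the simplex $\op{Conv}(m_0,\dots,m_n)$. Star subdivide this simplex at $\one$. Then place the remaining points of $\nu$ in any order, joining each to the faces of the current triangulation that are visible from it. The result is a regular triangulation $\T$ \cite[\S4.3]{DRS}, and we write $\oX:=X_\T$.

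Let $X\subseteq\oX$ be the open substack where $y_m\ne0$ for every row $m$ of $A'$ which is not a row of $A$. It corresponds to the star subdivision, and it contains the divisor $\{u=0\}$. Using $S$ to set the invertible coordinates to $1$, we identify $X$ with the total space of the canonical bundle of $\mathcal P_A$ and $W$ with $uw$. By \cite{Isik, Shi} and \cite[Proposition 4.8]{Hir}, we have the following.

\begin{theorem}[Isik, Shipman, Hirano]\label{thm: ISH}
$\D(X)\cong\dbcoh{\ZA}$.
\end{theorem}

We will also need a way to tell derived categories apart. As in \cite{Or06}, call an object $E$ of a triangulated category $\mathcal C$ \newterm{homologically finite} if $\op{Hom}^*(E,F)$ is finite-dimensional for all $F$. Let $\rho(\mathcal C)$ be the supremum of the ranks of the matrices of Euler characteristics $(\chi(E_i,F_j))$, where the $E_i$ are homologically finite and the $F_j$ are arbitrary.

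\begin{lemma}\label{lem: rho}
The number $\rho(\dbcoh{\ZA})$ is finite.
\end{lemma}

\begin{proof}
Put $Z:=\ZA$. A homologically finite object has bounded derived fiber at each closed point, so it is perfect. The Hochschild homology of $\op{Perf}Z$ is $\mathbf R\Gamma(Z,\mathbf L\iota^*\iota_*\mathcal O_Z)$, where $\iota$ is the diagonal \cite{BFN}. As $Z$ is a proper Deligne-Mumford stack in characteristic $0$, the map $\iota$ is finite and $Z$ has finite cohomological dimension. Hence $\op{HH}_0(\op{Perf}Z)$ is finite-dimensional. For $F\in\dbcoh Z$, the dg functor $\mathbf R\Gamma(-\otimes F)\colon\op{Perf}Z\to\op{Perf}\kappa$ induces a linear form on this space which sends the Chern character of $E^\vee$ to $\chi(E,F)$. So $\rho\le\dim\op{HH}_0(\op{Perf}Z)$.
\end{proof}

\section{Torus Actions on the Critical Locus}\label{sec: flow}

The \newterm{support} of a point of $\mathcal P_A$ is the set of vertices $i$ with $y_i\neq0$.

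\begin{definition}
A set $K$ of vertices is \newterm{interior} if there is no nonzero $\xi\in\R^{n+1}$ which is nonnegative on all rows of $A$ and $A'$ and vanishes on $m_i$ for all $i\notin K$.
\end{definition}

Subsets of interior sets are interior.

\begin{proposition}\label{prop: flow}
If $\ZA$ has no singular point with interior support, then the critical locus of $W$ on $\oX$ is contained in $X$. Consequently $\D(\oX)\cong\dbcoh{\ZA}$.
\end{proposition}

\begin{proof}
The second claim follows from the first by Proposition~\ref{prop: standard} and Theorem~\ref{thm: ISH}.

Let $C$ be the critical locus. We take limits and fixed points of the $R$-charge on the coarse space of $\oX$. By \eqref{eq: r}, every nonconstant regular monomial $y^\xi$ has positive weight $\deg\xi$. By projectivity, $\lim_{\zeta\to0}\zeta Q$ therefore exists for every point $Q$. The weight of a linearized ample line bundle, with a suitable sign, gives a \emph{height} function on the fixed points. It takes finitely many values. If $Q$ is not fixed and $\lim_{\zeta\to\infty}\zeta Q$ exists, then this limit is strictly higher than $\lim_{\zeta\to0}\zeta Q$.

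Suppose that the closed invariant set $C\setminus X$ is nonempty. Then it contains fixed points, and we choose one, $P$, of least height. Let $\tau\in\T$ be the simplex of coordinates vanishing at $P$. Since $P$ is fixed,
\[
\one=\sum_{m\in\tau}\alpha_m m
\]
for some rational numbers $\alpha_m$, and pairing with $q$ gives $\sum\alpha_m=1$. Put $\alpha_m:=0$ for $m\notin\tau$. Since $P\notin X$, the vertex $\one$ of $\T$ is not in the simplex $\tau$. Hence some $\alpha_m$ is negative. List the negative values, with multiplicity, as $-\beta_1\le\dots\le-\beta_r$.

Give $y_m$ the weight $\alpha_m$. This grading differs from the $R$-charge by a rational cocharacter of $S$, and $W$ has weight $1$. Lift $P$ to $U_\T$, and let $\Lambda\cong\A^r$ be the affine space with origin $P$ on which only the coordinates of negative weight vary. The derivative $\partial W/\partial y_m$ has weight $1-\alpha_m$ and vanishes at $P$.

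We claim that $\Lambda$ contains a critical point other than $P$. Suppose not. By Krull's theorem, for each $i\le r$, at least $i$ of the derivatives are nonzero on the subspace of $\Lambda$ given by the first $i$ coordinates. Such a derivative has weight at most $-\beta_i$. So we can choose distinct $m^{(1)},\dots,m^{(r)}\in\tau$ with $\alpha_{m^{(i)}}\ge1+\beta_i$, and then
\[
1=\sum\alpha_m\ge r.
\]
Therefore $r=1$ and equality holds throughout, which says that $(1+\beta_1)m^{(1)}=\one+\beta_1m$ for some $m\in\tau$. The right side has $n+1\geq3$ positive entries and the left side has at most two. This proves the claim.

Let $Q\in\Lambda$ be such a critical point. It is not fixed, and $\lim_{\zeta\to\infty}\zeta Q=P$. Its limit at $0$ is a fixed point of $C$ lower than $P$, so it lies in $X$. As $X$ is open and invariant, $Q\in X$. Since $u\neq0$ at $Q$ and $W=uw$, the point $Q$ lies over a singular point of $\ZA$. If the support of this point were not interior, some nonconstant regular monomial $y^\xi$ would be nonzero at $Q$. Then $Q$ would have no limit at $\infty$. So the support is interior, contrary to the hypothesis.
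\end{proof}

\section{Derived Equivalence of BHK Mirror Families}\label{sec: main}

From now on $c\in B$.

\subsection{Resonant Pairs}

Call a set $K$ of vertices \newterm{sparse} if every $k\in K$ has a predecessor $k^-$ and $k^-\notin K$. The \newterm{segment} of $k\in K$ is the sequence $k,k^-,k^{--},\dots$, continued as long as the next predecessor exists and is not in $K$. These vertices have \newterm{depth} $0,1,2,\dots$, and the last is the \newterm{top} of the segment. Different segments are disjoint. We say that $m\in\Delta$ \newterm{avoids} $K$ if $\pr m{e_k}=0$ for all $k\in K$.

Define a vector supported on the segment of $k$ by
\[
\eta_k:=e_k-\frac{e_{k^-}}{a_{k^-}}+\frac{e_{k^{--}}}{a_{k^-}a_{k^{--}}}-\cdots.
\]
Then $\deg\eta_k>0$, and the $\eta_k$ form a basis of the annihilator of $\{m_i\mid i\notin K\}$.

\begin{definition}\label{def: resonant}
A sparse pair $K=\{k,l\}$ is \newterm{resonant} for $(A,A')$ if:
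\begin{enumerate}[(a)]
\item both $e_k-\delta$ and $e_l+\delta$ lie in $\nabla$, for a generator $\delta$ of the rank one lattice $\{v\in N\cap(\R\eta_k+\R\eta_l)\mid\deg v=0\}$; and
\item $A'$ has an arrow $h\to g$, where $h$ has odd depth in the segment of $l$ and $g$ has odd depth in the segment of $k$.
\end{enumerate}
For a resonant pair, with $c_v:=0$ for $v\notin\nabla$, put
\[
f_k(z):=\sum_{a\in\Z}c_{e_k+a\delta}\,z^a,\qquad f_l(z):=\sum_{a\in\Z}c_{e_l+a\delta}\,z^a.
\]
Let $R_K$ be the set of $c\in B$ for which $f_k$ and $f_l$ have a common root in $\kappa^*$, and let $R_{A,A'}$ be the union of the $R_K$. Exchanging the roles of $A$ and $A'$ defines $R_{A',A}$.
\end{definition}

For any sparse pair, $\pr{m_k}\delta$ and $\pr{m_l}\delta$ are nonzero and have opposite signs by \eqref{eq: r}, and $\pr{m_l}{e_k}=\pr{m_k}{e_l}=0$. Hence
\begin{equation}\label{eq: signs}
e_k+a\delta\in\nabla\ \text{ and }\ e_l+b\delta\in\nabla\quad\Longrightarrow\quad ab\le0.
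\end{equation}
For a resonant pair, $f_k$ is thus a polynomial in $z^{-1}$ and $f_l$ is a polynomial in $z$. Their constant terms are nonzero and their coefficients are distinct coordinates on $B$. So $R_K$ is the zero locus of their resultant, an irreducible hypersurface in $B$. Note also that
\begin{equation}\label{eq: negative}
e_k+a\delta\ \text{ and }\ e_l+a\delta\ \text{ have a negative entry when } a\ne0,
\end{equation}
because $\delta_{k^-}$ and $\delta_{l^-}$ have opposite signs.

\begin{proposition}\label{prop: resonant}
If $\ZA$ has a singular point with interior support, then $c\in R_{A,A'}$.
\end{proposition}

\begin{proof}
Let $K$ be the support. Testing the definition of an interior set on $\xi=e_k$ shows that $K$ is sparse. For $k\in K$, let $\phi_k$ be the restriction of $\partial w/\partial y_{k^-}$ to the coordinate subspace $\A^K$. Its terms come from those $v\in\nabla$ for which $v-e_k$ annihilates $m_i$ for all $i\notin K$. One term is $c_{e_k}y_k^{a_k}$. Since $\phi_k$ is homogeneous for the weights $r_i$ and vanishes at a point of the torus of $\A^K$, it involves a variable other than $y_k$.

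Replace $K$ by a minimal nonempty subset whose polynomials $\phi_k$ involve only variables from that subset. The new $K$ is sparse and interior, and $|K|\ge2$. The $\phi_k$ are unchanged and still have a common zero in the torus of $\A^K$.

\smallskip
\textbf{Step 1: if $m\in\Delta$ avoids $K$, there is a number $s(m)$ with $\pr m{\eta_k}=-s(m)\deg\eta_k$ for all $k\in K$.}

By \eqref{eq: r}, we may choose $s=s(m)$ so that $m+s\one=\sum\lambda_im_i$ with $\max_{k\in K}\lambda_k=0$. Suppose $k\in K$ and $\lambda_k=0$. Pairing with $e_k$ gives $\lambda_{k^-}=s$. Pairing with any $v$ which contributes to $\phi_k$ then gives
\[
0\le\pr mv=\sum_{l\in K}\lambda_l\pr{m_l}v.
\]
So $\lambda_l=0$ whenever $\phi_k$ involves $y_l$. By minimality, $\lambda_l=0$ for all $l\in K$. Now pair with $\eta_k$.

\smallskip
\textbf{Step 2: some row $m$ of $A'$ avoids $K$ and has $s(m)>0$.}

Suppose not. Let $k\in K$ and $j:=k^-$. If $m_j'$ avoided $K$, we would have $\pr{m'_j}{\eta_k}\le-\frac{2}{a_j}+\frac1{2a_j}<0$, that is, $s(m_j')>0$. Hence $m'_j$ points into $K$. This gives $|K|$ arrows of $A'$ ending in $K$, so there are no others. Consider
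\[
\xi:=\sum_{k\in K}(1-q_k)\eta_k.
\]
For $k\in K$ we have $\xi_k=1-q_k\ge\frac12$ and $\xi_{k^-}=-q_{k^-}$, and every entry of $\xi$ is at least $-\frac12$. We evaluate $\xi$ on all the rows.
\begin{itemize}
\item It vanishes on $m_i$ for $i\notin K$.
\item It is positive on $m_k$ and $m_k'$ for $k\in K$.
\item If $j=k^-$ and $m'_j$ points to $l\in K$, then $\pr{m_j'}\xi=-a_j'q_j+1-q_l=0$.
\item Every other row $m$ of $A'$ avoids $K$, so $\pr m\xi=-s(m)\deg\xi\ge0$.
\end{itemize}
This is impossible because $K$ is interior.

\smallskip
\textbf{Step 3: conclusion.}

The row from Step 2 is negative on every $\eta_k$ and has at most two nonzero entries. So $K$ is a pair $\{k,l\}$, and the row is an arrow between vertices of odd depth in the two segments. After naming $k$ and $l$ suitably, this is (b). Neither $\phi_k$ nor $\phi_l$ is a monomial, so $\nabla$ contains $e_k+a\delta$ and $e_l+b\delta$ for some nonzero $a$ and $b$. By \eqref{eq: signs} and convexity, (a) holds for one choice of the generator $\delta$. Finally, $\phi_k=y_k^{a_k}f_k(y^{A\delta})$ and $\phi_l=y_l^{a_l}f_l(y^{A\delta})$, so $c\in R_K$.
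\end{proof}

\begin{theorem}\label{thm: off R}
In any dimension, if $c\notin R_{A,A'}\cup R_{A',A}$, then $\dbcoh{\ZA}\cong\dbcoh{\ZB}$.
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop: resonant} and~\ref{prop: flow} to $(A,A')$ and to $(A',A)$. Each of the two categories is then $\D(X_\T)$ for a regular triangulation $\T$ of $\nu$, and Theorem~\ref{thm: HW} applies.
\end{proof}

We next show that a resonant pair nearly determines both diagrams. By condition (a),
\begin{equation}\label{eq: killed}
\pr m\delta=0\quad\text{for every $m\in\Delta$ which avoids $K$}.
\end{equation}

\begin{lemma}\label{lem: shape}
Let $K=\{k,l\}$ be resonant. Let $h\to g$ be any arrow of $A'$ between vertices of positive depth in different segments. Then there is a relation
\begin{equation}\label{eq: relation}
\one+t\,m'_h=\sum_{i\notin K}\mu_im_i,
\end{equation}
and the following hold.
\begin{enumerate}[(i)]
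\item The depths of $h$ and $g$ have the same parity. If they are odd, then $t>0$.
\item The two segments contain all the vertices, and $h$ is a top. Either $g$ or $g^-$ is the top of the other segment.
\item We have $\mu_{k^-}=\mu_{l^-}=1$. If $g$ is not a top, then $\mu_{g^-}=1/a_{g^-}$. All other $\mu_i$ in \eqref{eq: relation} are integers different from $0$ and $1$.
\item We have $1+ta'_h=a_h\mu_h$ and $1+t=a_g\mu_g+\mu_{g^-}$, where $\mu_{g^-}:=0$ if $g$ is a top.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperplane $\delta^\perp$ contains $\one$. By \eqref{eq: killed} it also contains $m_h'$, which is nonzero on $\eta_k$. So it has a basis consisting of $m'_h$ and the $m_i$ with $i\notin K$, and this gives \eqref{eq: relation}. Pairing with $\eta_k$ and $\eta_l$ gives (i).

Put $\mu_k=\mu_l=0$, and read $\mu_{i^-}$ as $0$ if $i^-$ does not exist. The $i$th entry of \eqref{eq: relation} is
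\begin{equation}\label{eq: entry}
a_i\mu_i+\mu_{i^-}=1+t\pr{m_h'}{e_i}.
\end{equation}
Start at $k$ or $l$ and move up the segment as far as $g$ or $h$. Along the way $\mu_{i^-}=1-a_i\mu_i$. So $\mu_{k^-}=\mu_{l^-}=1$, and the later values are integers which are alternately at most $-1$ and at least $3$.

Let $O$ be the set of vertices not reached in this way. These lie strictly above $h$ or $g$, or in neither segment. A predecessor of a vertex of $O$ lies in $O\cup K$, so Lemma~\ref{lem: positive} gives $0<\mu_i\le\frac12$ for $i\in O$. A successor of a vertex of $O$ lies in $O\cup\{h,g\}$. Multiplying \eqref{eq: entry} by $q_i$, summing over $O$, and using $\pr{m_i}q=1$, we obtain
\[
\sum_{i\in O}\mu_i=\sum_{i\in O}q_i+\mu_{h^-}q_h+\mu_{g^-}q_g<\deg q=1.
\]
On the other hand, pairing \eqref{eq: relation} with $q$ and using \eqref{eq: entry} at $g$ gives
\[
\sum_i\mu_i=1+t=a_g\mu_g+\mu_{g^-}.
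\]
So the sum of the $\mu_i$ over $O\setminus\{g^-\}$ is an integer. It must be $0$, hence $O\subseteq\{g^-\}$. This is (ii). The rest follows from \eqref{eq: entry}.
\end{proof}

In particular, $\delta$ has no zero entries.

\begin{lemma}\label{lem: rows}
Let $K$ be resonant and let $i\notin K$. Then $m_i'$ equals $m_i$, or points into $K$, or is an arrow as in Lemma~\ref{lem: shape}. In particular, if $i$ has depth one and is not a top, then $m_i'$ points into $K$.
\end{lemma}

\begin{proof}
Suppose that $m_i'$ avoids $K$ and is supported in one segment. By \eqref{eq: killed}, it is an arrow $i\to j$ with $a'_i=|\delta_j/\delta_i|$. So $j$ has smaller depth than $i$, and $a_i'=a_ia_{i^+}\cdots a_{j^-}$. If $j\ne i^+$, then $a_i'q_i\ge2a_iq_i=2(1-q_{i^+})\ge1$, which is absurd. Hence $m_i'=m_i$.
\end{proof}

\begin{corollary}\label{cor: cases}
In any dimension, $\dbcoh{\ZA}\cong\dbcoh{\ZB}$ in each of the following cases.
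\begin{enumerate}[(i)]
\item The set $\Delta$ contains pure powers of three different variables. This holds if the coarse space of $\PP(q_0,\dots,q_n)/\overline G$ is Gorenstein Fano.
\item Each of $F_A$ and $F_{A'}$ has an atomic summand of Fermat type or has at least three atomic summands.
\item We have $c_v=0$ whenever $v$ has a negative entry. This holds for the pencils of \cite{FK}.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm: off R}. In case (i) there are no resonant pairs, by \eqref{eq: killed} and because $\delta$ has no zero entries. In the Gorenstein Fano case, $\Delta$ contains a pure power of every variable \cite[Lemma 5.7]{FK}. In case (ii) there are no resonant pairs by Lemma~\ref{lem: shape}(ii). In case (iii), every $f_k$ is a nonzero constant by \eqref{eq: negative}.
\end{proof}

\subsection{Odd Dimension}

In odd dimension, we will remove resonant pairs by permuting the variables. Call two vertices $i$ and $j$ \newterm{twins} if $q_i=q_j$ and $e_i-e_j\in M$. This is an equivalence relation. The transposition $\sigma$ of two twins preserves $M$, $N$, $\Delta$, and $\nabla$. Applying it to the variables of $F_A$ gives another $G$-invariant Kreuzer-Skarke polynomial $F_{\sigma A}$ with weights $q$.

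\begin{lemma}\label{lem: twins}
If $n\ge3$ and $\sigma$ exchanges twins $i\neq j$, then $Z^c_{(\sigma A)^T}\cong\ZA$ for all $c\in B$.
\end{lemma}

\begin{proof}
We first show that $e_i$ is the only $v\in\nabla$ with $v_i>v_j$. For such a $v$ we have $v_i\geq v_j+1$, since $e_i-e_j\in M$. If $v$ has no negative entry, then $v=e_i$. Otherwise, let $s>0$ be minimal such that $\xi:=v+sq$ has no negative entry. Then
\[
\deg\xi=1+s,\qquad\xi_i\ge\xi_j+1,\qquad\pr m\xi\ge s\ \text{ for all } m\in\Delta.
\]
Take any $k$ with $\xi_k=0$. Then $k^+$ exists and $\xi_{k^+}\ge s$. If $k^+=i$, then $m_k-e_i+e_j\in\Delta$ gives $\xi_j\ge s$, so $\deg\xi\ge1+2s$, a contradiction. Hence $k^+\ne i$, which forces $\xi=e_i+se_{k^+}$. So $\xi$ has $n-1\ge2$ zero entries, and the corresponding vertices all have the same successor. This is impossible.

By symmetry, $v_i=v_j$ for all $v\in\nabla\setminus\{e_i,e_j\}$. Relabelling the variables therefore identifies $Z^c_{(\sigma A)^T}$ with $Z^{c'}_{A^T}$, where $c'$ is obtained from $c$ by exchanging $c_{e_i}$ and $c_{e_j}$. Equivalently, $c'_v=\lambda^{v_i-v_j}c_v$ with $\lambda:=c_{e_j}/c_{e_i}$. Since $\kappa^*$ is divisible, the character $v\mapsto\lambda^{v_i-v_j}$ of $N$ extends along the injection $A\colon N\to\Z^{n+1}$. The extension is a rescaling of the $y$ variables which identifies $Z^{c'}_{A^T}$ with $\ZA$.
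\end{proof}

\begin{lemma}\label{lem: swap}
Suppose that the dimension is odd and that $(A,A')$ has a resonant pair. Then there are twins $p$ and $h$ with
\[
a'_p=a_h\neq a_p=a_h'.
\]
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def: resonant} and Lemma~\ref{lem: shape}. The segment of $l$ has an even number of vertices, since its top $h$ has odd depth. As $n+1$ is odd, the segment of $k$ has an odd number. So its top is $p:=g^-$, of even depth at least $2$.

By Lemma~\ref{lem: shape}(iii) and (iv), we have $t=d+1/a_p$ for an integer $d$, and $ta'_h$ is an integer. Hence $a_h'=ba_p$ for a positive integer $b$, and
\begin{equation}\label{eq: b}
b(da_p+1)+1=a_h\mu_h.
\end{equation}
In particular, $b$ is coprime to $a_h$. Rearranging \eqref{eq: relation} gives
\[
e_p-be_h=\frac{m_p-m_h'}{a_p}=\one+d\,m'_h-\sum_{i\notin K\cup\{p\}}\mu_im_i\ \in M.
\]
This vector is orthogonal to $q$ and $\delta$, so $q_p=bq_h$ and $\delta_p=b\delta_h$. We claim that $b=1$ and $a_p'=a_h$.

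\smallskip
\textbf{Case 1: $A'$ has the arrow $p\to h^+$.} Then $a'_pq_p=a_hq_h$, so $ba_p'=a_h$. The claim follows by coprimality.

\smallskip
\textbf{Case 2: it does not.} We have $m'_p\ne m_p$, since $m'_h$ already points to $g$. The only arrow from $p$ allowed by Lemma~\ref{lem: shape} is $p\to h^+$. So $m_p'$ points into $K$ by Lemma~\ref{lem: rows}. By the same lemma so does $m'_j$, where $j:=k^-$, and so does $m'_{l^-}$ unless $l^-=h$. At most two arrows end in $K$. Hence $h^+=l$, and $A'$ has the arrows $p\to k$ and $j\to l$.

For a positive integer $D$ we now have
\[
(\delta_p,\ \delta_j,\ \delta_k,\ \delta_l)=(b,\ -bD,\ bDa_j,\ -a_h)\,\delta_h.
\]
Thus the integers $\pr{m'_p}\delta$ and $\pr{m'_j}\delta$ are nonzero. Pairing these rows with $e_k-\delta$ and $e_l+\delta$ shows that the first lies in $[0,1]$ and the second in $[-1,0]$. So they are $1$ and $-1$, which gives
\[
b(a_p'+Da_j)=bDa'_j+a_h.
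\]
Hence $b$ divides $a_h$, so $b=1$ and $a_p'-a_h=D(a'_j-a_j)$. Moreover $a'_pq_p=a_jq_j$ and $a'_jq_j=a_hq_h$, so $a'_pa'_j=a_ha_j$. The last two relations among the exponents force $a'_p=a_h$.

\smallskip
The claim is proved, so $p$ and $h$ are twins and $a'_h=a_p$. If $a_p=a_h$, then this number divides $2$ by \eqref{eq: b}. In that case $q_p+q_h+q_g=\pr{m_p}q=1$, which is impossible as there are other vertices.
\end{proof}

\begin{theorem}\label{thm: odd}
If the dimension $n-1$ is odd, then $\dbcoh{\ZA}\cong\dbcoh{\ZB}$ for every $c\in B$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: off R}, it is enough to arrange that there are no resonant pairs. A sparse pair needs four vertices, so there are none if $n=2$. Let $n\ge4$. By Lemma~\ref{lem: twins}, we may permute the variables of $F_A$ within each class of twins so that $a_i\le a_j$ for all twins $i<j$. We may do the same, independently, for $F_{A'}$. By Lemma~\ref{lem: swap}, neither $(A,A')$ nor $(A',A)$ then has a resonant pair.
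\end{proof}

\subsection{Even Dimension}

Suppose now that the dimension is even and that $K=\{k,l\}$ is resonant for $(A,A')$, with arrow $h\to g$ as in Definition~\ref{def: resonant}. The number $n+1$ of vertices is even, so Lemma~\ref{lem: shape} shows that both $h$ and $g$ are tops. Thus $t$ and all the $\mu_i$ are integers, and $t>0$.

\begin{proposition}\label{prop: jump}
If $c\in R_K$ and $c\notin R_{A',A}$, then
\[
\rho(\dbcoh{\ZB})>\rho(\dbcoh{\ZA}).
\]
\end{proposition}

\begin{proof}
Construct $\oX$ by placing $m_h'$ first. Propositions~\ref{prop: resonant} and~\ref{prop: flow} for $(A',A)$, together with Theorem~\ref{thm: HW}, give $\D(\oX)\cong\dbcoh{\ZB}$. In particular, $\D(\oX)$ is idempotent complete. By Theorem~\ref{thm: ISH} and Lemma~\ref{lem: rho}, the number $\rho:=\rho(\D(X))$ is finite, and we must show that $\rho(\D(\oX))>\rho$.

\smallskip
\textbf{Step 1: extension by zero} (compare \cite[\S3]{FK18}).

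Let $E\in\D(X)$ be homologically finite. A nonconstant monomial $y^\xi$ which is regular on $X$ defines a morphism $E\to E[2\deg\xi]$, and this morphism must be nilpotent. The common zero locus of these monomials is $\{u=0\}$. So $E$ is locally zero on $X\cap V$, where $V:=\{u\ne0\}\subseteq\oX$. Let $\widetilde E$ be any extension of $E$ to $\oX$. The Mayer-Vietoris sequence for $\oX=X\cup V$ gives
\[
\op{Hom}^*(\widetilde E,F)=\op{Hom}^*(E,F|_X)\oplus\op{Hom}^*(\widetilde E|_V,F|_V)
\]
for all $F$. Taking $F=\widetilde E$, the idempotent $(\op{id},0)$ cuts out a summand $\overline E$ with $\op{Hom}^*(\overline E,F)=\op{Hom}^*(E,F|_X)$ for all $F$.

Hence there are homologically finite objects $E_1,\dots,E_\rho$ and objects $F_1,\dots,F_\rho$ of $\D(\oX)$ such that the matrix $(\chi(E_i,F_j))$ is nonsingular and $\chi(E_i,F)=0$ whenever $F|_X=0$. It now suffices to find a homologically finite $E_0$ and an object $F_0$ with $F_0|_X=0$ and $\chi(E_0,F_0)\ne0$.

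\smallskip
\textbf{Step 2: a curve in the boundary.}

Put $\tau:=\{m_h'\}\cup\{m_i\mid i\notin K\}$. By \eqref{eq: r} and \eqref{eq: relation}, the coefficients of $m_k$ and $m_l$ in the expansion of $m_h'$ in the rows of $A$ are negative. So $m_h'$ sees the facets opposite $m_k$ and $m_l$, and both $\tau\cup\{m_k\}$ and $\tau\cup\{m_l\}$ belong to $\T$. The coordinates in $\tau$ therefore cut out a complete toric curve, which is disjoint from $X$. The function $z:=y^\delta$ is a coordinate on the coarse space of this curve, equal to $0$ and $\infty$ at the two ends. Let $z_0\in\kappa^*$ be a common root of $f_k$ and $f_l$, and let $P$ be the point $z=z_0$ of the curve.

Give $y_i$ the weight $\mu_i$ for $i\notin K$, give $y_{m_h'}$ the weight $-t$, and give all other coordinates the weight $0$. By \eqref{eq: relation}, $W$ has weight $1$. By Lemma~\ref{lem: shape}(iii), the coordinates in $\tau$ have nonzero integer weights, and only $y_{k^-}$ and $y_{l^-}$ have weight $1$. Call a coordinate positive or negative according to its weight.

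\smallskip
\textbf{Step 3: the two objects.}

Let $L^-\subseteq\oX$ be the locus where the positive coordinates vanish. It is a proper toric substack, because
\[
\sum_{\mu_i>0}\mu_im_i=\one+t\,m'_h+\sum_{\mu_i<0}|\mu_i|\,m_i
\]
lies in the interior of $\op{Cone}(\nu)$. Every monomial of $W$ involves a positive coordinate, so by grouping monomials we can write $W=\sum_{\mu_i>0}y_iW_i$. Let $E_0$ be the corresponding Koszul factorization. It is locally contractible away from $L^-$, so it is homologically finite by Proposition~\ref{prop: standard}.

In the open substack where the coordinates outside $\tau$ are nonzero, consider the locus where $z=z_0$ and the negative coordinates vanish. Let $L^+$ be its closure in $\oX$. The polynomial $W_i$ has weight $1-\mu_i$, so it vanishes on $L^+$ if $\mu_i>1$. Modulo the negative coordinates we have
\[
y_{k^-}W_{k^-}=y^{e_k}f_k(z),\qquad y_{l^-}W_{l^-}=y^{e_l}f_l(z).
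\]
So all the $W_i$ vanish on $L^+$. In particular $W$ does, and $\mathcal O_{L^+}$ defines a factorization $F_0$. Since $y_{m'_h}$ is negative, $F_0|_X=0$.

The intersection $L^-\cap L^+$ lies on the curve of Step 2. It contains neither end, because near each end one of $z^{\pm1}$ is a regular function vanishing there. So it is the single point $P$, and $\mathcal Hom(E_0,F_0)$ is acyclic elsewhere. Near $P$, the positive coordinates are local coordinates on $L^+$, and $\mathcal Hom(E_0,F_0)$ is their Koszul complex, since the $W_i$ vanish. Its cohomology is a line bundle on the residual gerbe at $P$. Twisting $F_0$ by a character of $S$ makes this line bundle trivial. Then $\op{Hom}^*(E_0,F_0)$ is one-dimensional, so $\chi(E_0,F_0)=\pm1$.
\end{proof}

\begin{lemma}\label{lem: distinct}
The hypersurface $R_K$ is not contained in $R_{A',A}$.
\end{lemma}

\begin{proof}
Let $c_{e_i}=1$ for all $i$, let $c_{e_k-\delta}=c_{e_l+\delta}=-1$, and let all other coefficients vanish. Then $f_k=1-z^{-1}$ and $f_l=1-z$, so $c\in R_K$. Suppose that $c$ also lies on the hypersurface of a pair $K'=\{k',l'\}$ which is resonant for $(A',A)$, with generator $\delta'$. Neither $f_{k'}$ nor $f_{l'}$ is constant, so by \eqref{eq: negative},
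\[
\{e_k-\delta,\ e_l+\delta\}=\{e_{k'}-a\delta',\ e_{l'}+b\delta'\}\quad\text{for some } a,b\ge1.
\]
Adding gives $e_k+e_l-e_{k'}-e_{l'}=(b-a)\delta'$. The left side has entries in $\{0,\pm1\}$, while $\delta'$ has nonzero entries of different absolute values. So both sides vanish. Hence $K'=K$, and $\delta'$ is proportional to $\delta$ on the vertices outside $K$.

By \eqref{eq: killed}, $|\delta_i|$ increases along every arrow which avoids $K$. Since $h$ and $g$ are the tops, $h$ is the unique vertex outside $K$ minimizing $|\delta_i|$. The same reasoning applies to $(A',A)$. So the arrow of $A$ required by condition (b) starts at $h$, and it is $h\to h^+$. Thus $h$ and $h^+$ are the tops of the two $A'$-segments, and both have odd $A'$-depth. In particular $h^+\notin K$, so $l^-\ne h$. By Lemma~\ref{lem: rows}, $l^-$ has $A'$-depth one.

The $A$-depth of $h^+$ is even, so $\delta_{h^+}$ and $\delta_{l^-}$ have opposite signs. Therefore $l^-$ is not in the $A'$-segment with top $h^+$, and $A'$ contains a simple path $h\to g\to\dots\to l^-$ avoiding $K$. This path must cross from the $A$-segment of $k$ back to that of $l$. By Lemma~\ref{lem: shape}, it can do so only along $g\to h$, which is a contradiction.
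\end{proof}

\begin{theorem}\label{thm: even}
Suppose the dimension is even. The stacks $\ZA$ and $\ZB$ are derived equivalent if $c$ lies in neither of $R_{A,A'}$ and $R_{A',A}$, and are not derived equivalent if $c$ lies in exactly one. The set of $c\in B$ for which they are not derived equivalent has Zariski closure $R_{A,A'}\cup R_{A',A}$.
\end{theorem}

\begin{proof}
The first two claims are Theorem~\ref{thm: off R} and Proposition~\ref{prop: jump}. Each $R_K$ is irreducible, so $R_K\setminus R_{A',A}$ is dense in it by Lemma~\ref{lem: distinct}. The same holds with $A$ and $A'$ exchanged, and the last claim follows.
\end{proof}

\subsection{Examples}

In both examples $G=J$, so $N=\Z^{n+1}+\Z q$. To check condition (a), note that a vector $v\in N$ of degree one lies in $\nabla$ if all entries of $v+q$ are positive. Indeed, $\pr mv$ is then an integer greater than $-1$ for every $m\in\Delta$.

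\begin{example}
Consider the K3 surfaces of degree $10$ in $\PP(1,2,3,4)$ given by
\[
F_A=x_0^{10}+x_1^5+x_2^3x_0+x_3^2x_1,\qquad F_{A'}=x_0^{10}+x_1^5+x_2^2x_3+x_3^2x_1.
\]
Take $(k,l)=(1,0)$ and the arrow $2\to3$ of $A'$. The generator is $\delta=\frac1{10}(-3,4,1,-2)$, which is congruent to $7q$ modulo $\Z^4$. We have
\[
e_1-\delta+q=\tfrac1{10}(4,8,2,6),\qquad e_0+\delta+q=\tfrac1{10}(8,6,4,2),
\]
so the pair is resonant. Here the failure of derived equivalence can also be seen by hand. Put the coefficient $1$ on the four $e_i$, on $e_1-\delta$, and on $e_0+\delta$. The two mirrors have equations
\begin{align*}
(y_0^3+y_1^2)(y_0^7y_2+y_1^3y_3)+y_2^3+y_3^2&=0,\\
(y_0^3+y_1^2)(y_0^7+y_1^3y_3)+y_2^2+y_2y_3^2&=0.
\end{align*}
The first is singular at $y_2=y_3=y_0^3+y_1^2=0$, while the Jacobian criterion shows that the second is quasismooth.
\end{example}

\begin{example}
Consider the fourfold of degree $150$ in $\PP(11,51,48,6,29,5)$ given by
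\[
F_A=x_0^9x_1+x_1^2x_2+x_2^3x_3+x_3^{25}+x_4^5x_5+x_5^{30}.
\]
Let $F_{A'}$ be obtained by replacing $x_0^9x_1$ with $x_0^{11}x_4$. Take $(k,l)=(5,3)$. The arrow $0\to4$ of $A'$ joins vertices of depths $3$ and $1$. The generator is $\delta=\frac1{150}(1,-9,18,-54,-11,55)$, which is congruent to $41q$ modulo $\Z^6$. We have
\begin{align*}
e_5-\delta+q&=\tfrac1{150}(10,60,30,60,40,100),\\
e_3+\delta+q&=\tfrac1{150}(12,42,66,102,18,60),
\end{align*}
so the pair is resonant. By Theorem~\ref{thm: even}, the two mirror families have inequivalent members over the general point of a hypersurface in $B$.
\end{example}

\end{document}
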